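\documentclass[11pt]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\newcommand{\RHom}{\mathbb R\mathrm{Hom}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}

\title[Pretilting sheaves and smoothing]{Pretilting sheaves and smoothing: a short proof of Kawamata's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kawamata proved that, when a surface with a quotient singularity is smoothed in a $\mathbf Q$-Gorenstein family,
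the versal non-commutative deformation of a suitable divisorial sheaf splits into mutually orthogonal exceptional bundles.
We give a short proof, which uses no birational modification of the surface or of the family.
The bundles come from explicit modules over the local ring of the singularity,
so Hacking's construction is not needed.
\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

When a singular surface $X$ is deformed to a smooth surface $Y$, one would like to know what becomes of the part of
the derived category $D^b(X)$ which accounts for a singular point.
For a cyclic quotient singularity, this part is often described by a {\em pretilting} sheaf $F$,
that is, one with $\Ext^p(F,F)=0$ for all $p>0$.
The sheaf $F$ is the versal {\em non-commutative (NC) deformation} of a reflexive sheaf of rank $1$ (\cite{NC}, \cite{KKS}).

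Kawamata \cite{K} determined the fate of $F$ under a $\mathbf Q$-Gorenstein smoothing.
It breaks up into {\em exceptional} vector bundles, that is, pretilting bundles whose only endomorphisms are scalars.
Our purpose is to give a simpler proof of his theorem.

\begin{Thm}[\cite{K} Theorems 1.1, 5.4 and 5.5]\label{main}
Let $X$ be a normal projective surface with $H^1(X,\cO_X)=H^2(X,\cO_X)=0$.
Suppose that we are given the following.

(a) A quotient singularity $P\in X$ of type $\frac1{r^2s}(1,ars-1)$, where $s>0$, $0<a<r$ and $(r,a)=1$.

(b) A divisorial sheaf $A=\cO_X(-D)$ which is analytically isomorphic near $P$ to the ideal sheaf of the
coordinate divisor of weight $1$, and is locally isomorphic to $\cO_X$ or to $\omega_X$ at each other point.

(c) A flat projective family $f:\cX\to\Delta$ over a disk with coordinate $t$, such that $f^{-1}(0)=X$,
the fibers $Y=f^{-1}(t)$ for $t\ne0$ are smooth, and $K_{\cX}$ is $\mathbf Q$-Cartier at $P$.

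Then, after shrinking $\Delta$ and adjoining a root of $t$, the total space $\cX$ carries maximal Cohen--Macaulay
sheaves $\cE_1,\dots,\cE_s$ of rank $r$ and a coherent sheaf $\cF$ of rank $r^2s$ with the following properties.
The sheaf $\cF$ is free at $P$, it is locally isomorphic to $\cO_{\cX}^{\oplus r^2s}$ or $\omega_{\cX}^{\oplus r^2s}$
at each other point, and:

\begin{enumerate}
\item $\cE_i|_X\cong A^{\oplus r}$ for every $i$.

\item For $t\neq 0$, the $E_i=\cE_i|_Y$ are exceptional vector bundles, and $\RHom(E_i,E_j)=0$ whenever $i\ne j$.

\item $F=\cF|_X$ is pretilting and is a versal NC deformation of $A$.

\item $\cF|_Y\cong\bigoplus_{i=1}^sE_i^{\oplus r}$, so that $\End(\cF|_Y)\cong\mathrm{Mat}(k,r)^{\times s}$.
\end{enumerate}
\end{Thm}

Condition (b) is stated as in \cite{K} Theorem 5.4, and says that $D$ or $D+K_X$ is Cartier at each point other than $P$.
The introduction of \cite{K} has $D-K_X$ in this place, which is a misprint (see \S 6).

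The proof in \cite{K} rests on three birational constructions.
The first is Hacking's \cite{H}, which treats the case $s=1$.
It uses a weighted blow-up of $\cX$ and a stable exceptional bundle on the exceptional divisor,
and that bundle is found by induction on $a$ through auxiliary degenerations and mutations.
The second is a crepant simultaneous partial resolution, whose flops give the orthogonality for $s>1$.
The third is the minimal resolution of $X$, on which $F$ is built from a chain of line bundles,
following Karmazyn--Kuznetsov--Shinder \cite{KKS}.
Cho \cite{Cho} had obtained (2), and (1) up to double duals, also from Hacking's construction.
Tevelev--Urz\'ua \cite{TU} treat other smoothings of cyclic quotient singularities,
with Theorem \ref{main} as an ingredient.
Lekili--Tevelev \cite{LT} compute the algebra $\End(\cF)$ for $s=1$ by mirror symmetry.
We know of no earlier proof of the theorem which avoids Hacking's construction.

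We use none of the three constructions, and we treat all $s$ at once.
Their place is taken by the following local observations, where $C$ denotes the coordinate divisor in (b).

\begin{itemize}
\item There are exact sequences $0\to\cO(-C)\to\cO\oplus\cO(-(j+1)C)\to\cO(-jC)\to0$.
They produce $F$, with $\RHom(F,A)\cong k$ (Lemma \ref{step} and Theorem \ref{F}).

\item The index $1$ cover of $\cX$ contains planes. Each plane deforms $\cO_C^{\oplus r}$,
hence also $A^{\oplus r}$ (Lemma \ref{model}).
We obtain $s$ sheaves $\cE_i$, which are distinguished by their determinants (Lemma \ref{distinct}).

\item $A^{\oplus d}$ can deform to $\cX$ only if $r$ divides $d$ (Lemma \ref{divisible}).
This forces the $E_i$ to be stable.
\end{itemize}

Assertion (4) then follows by counting ranks.
The vanishing of higher extensions in (2), which is an input to (4) in \cite{K}, is here a consequence of (4).

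Several ideas are borrowed.
The use of stability to split $\cF|_Y$ comes from the proof of \cite{K} Theorem 4.3,
and the criterion for versality comes from \cite{NC}.
Theorem \ref{F} is known (\cite{KKS} Proposition 6.7, \cite{K} \S 3), and only its proof is ours.
Lemma \ref{divisible} is an algebraic form of the topological obstruction to lifting divisor classes
in \cite{H} Theorem 1.1(1) and \cite{Cho} \S 4.
A presentation of the bundles as kernels of maps onto sheaves on a curve appears for $\mathbf P(1,1,4)$ in \cite{K} \S 2.8.

The paper is organized as follows.
\S 2 collects the standard facts that we use, together with a local-to-global principle for deformations of sheaves.
We construct $F$ in \S 3 and the $\cE_i$ in \S 4, and we finish the proof in \S 5.
\S 6 contains two examples.

The base field is $k=\mathbf C$ throughout.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}

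\subsection{Notation}

We keep the hypotheses of Theorem \ref{main} and put $n=r^2s$.
Local rings are analytic local rings, and we shrink $\Delta$ whenever necessary.
We fix an embedding $\cX\subset\mathbf P^M\times\Delta$.
A coherent sheaf on $\cX$ which is flat over $\Delta$ is induced by a holomorphic map from $\Delta$ to a Quot scheme
of $\mathbf P^M$, so the usual theorems on algebraic families apply to it.

Both $X$ and $\cX$ are Cohen--Macaulay, $\omega_{\cX}|_X\cong\omega_X$, and $\cX$ is smooth outside the finite set
$\Sigma=\mathrm{Sing}\,X$.
On either space we have $\sEnd(\omega)=\cO$ and $\sExt^p(\omega,\omega)=0$ for $p>0$ (\cite{BH} \S 3.3).
As in \cite{K}, a direct sum of copies of $\omega$ is called {\em dual free}.

An {\em iterated extension} of $A$ is a sheaf $G$ on $X$ with a finite filtration whose quotients are isomorphic to $A$.
Away from $P$ the filtration splits locally, by (b).
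So $G$ is locally free or dual free there, and the sheaves $\sExt^p(G,A)$ for $p>0$ are supported at $P$.
Moreover $G$ is maximal Cohen--Macaulay (MCM), because $A$ is reflexive.
Any flat deformation of $G$ to $\cX$, local or global, is therefore MCM near $X$, hence locally free outside $\Sigma$.

We write $S=\cO_{X,P}=k\{u,v\}^{\mathbf Z_n}$, where $u,v$ have weights $1$ and $ars-1$. We put
\[
w=v^n,\qquad I_j=S\cap u^jk\{u,v\}.
\]
Then $A_P\cong I_1$, $I_n=u^nS$ and $S/I_1=k\{w\}$.
For $0<j<n$, there is a unique invariant monomial $g_j=u^jv^{b_j}$ with $0<b_j<n$.
It is a basis of $I_j/I_{j+1}$ over $k\{w\}$.

\subsection{The equation of the smoothing}

The functions $x=u^{rs}$, $y=v^{rs}$, $z=uv$ identify the germ $(X,P)$ with $\{xy=z^{rs}\}\subset\frac1r(1,-1,a)$.
A one-parameter smoothing with $\mathbf Q$-Cartier canonical divisor is the quotient of an equivariant deformation of
this hypersurface, so it has an equation $xy=z^{rs}+\sum_{i<s}c_i(t)z^{ri}$ with $c_i(0)=0$
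(\cite{KSB} \S 3, \cite{H04} 3.4, \cite{HP} \S 2).
After adjoining a root of $t$, we can factor the right hand side.
The local ring $T=\cO_{\cX,P}$ is then
\begin{equation}\label{equation}
T=\tilde T^{\mathbf Z_r},\qquad
\tilde T=k\{x,y,z,t\}\Big/\Big(xy-\prod_{i=1}^s\big(z^r-\lambda_i(t)^r\big)\Big),
\end{equation}
where $\lambda_i(0)=0$.
We extend $w$ to $\cX$ by setting $w=y^r$.

For small $t\ne0$, the numbers $\lambda_i(t)^r$ are non-zero and distinct.
Indeed, if $\lambda_i(t)=0$, then $Y$ is singular at the image of the isolated fixed point $x=y=z=0$.
A repeated non-zero value gives a singular point of $Y$ with $x=y=0$.
In particular, the $\mathbf Z_r$-cover is \'etale outside $P$.

\subsection{Stable sheaves}

Stability means Gieseker stability for the polarization $\cO_{\mathbf P^M}(1)$.
We need two textbook facts (\cite{HL} \S 1.2, \S 1.5 and Proposition 2.3.1).

(S1) The semistable sheaves with a given reduced Hilbert polynomial, together with $0$, are closed under kernels,
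cokernels and extensions.
They form an abelian category of finite length.
Its simple objects are the stable sheaves, and these have only scalar endomorphisms.

(S2) Semistability is an open condition in flat families.

The sheaf $A$ is stable, since it is torsion free of rank $1$.
So its iterated extensions are semistable, and they form an abelian category whose only simple object is $A$.

\subsection{From local to global deformations}

The following proposition combines the usual \v Cech argument (cf. \cite{K} Proposition 2.8)
with a device of Maranda \cite{M}.

\begin{Prop}\label{glue}
Let $G$ be an iterated extension of $A$ with $H^2(X,\sEnd(G))=0$.
Let $L$ be a finitely generated $T$-module without $t$-torsion such that $L/tL\cong G_P$.
Then there is an MCM sheaf $\cG$ on $\cX$, flat over $\Delta$, with $\cG|_X\cong G$ and $\cG_P\cong L$.
At each point of $X\setminus\{P\}$, it is free if $A$ is free, and dual free if $A$ is dual free.
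\end{Prop}

\begin{proof}
Near each point $Q\in X$ we have a flat deformation $L_Q$ of $G$: it is $L$ if $Q=P$, and is free or dual free otherwise.
Cover $X$ by finitely many Stein open sets along which such deformations are defined,
so that each point of $\Sigma$ lies in only one of them.

Suppose that these sheaves have been glued modulo $t^m$.
They are locally free on the overlaps, which are Stein, so the gluing isomorphisms lift modulo $t^{m+1}$.
The failure of the cocycle condition is a \v Cech $2$-cocycle with values in $\sEnd(G)$.
It is a coboundary, so the lifts can be corrected.
Thus we obtain compatible flat deformations of $G$ to all orders.

Take a surjection $\cO_X(-l)^{\oplus h}\to G$ with $H^1(X,G(l))=0$.
It lifts to all orders, and defines a formal section of the relative Quot scheme of $\cO_{\cX}(-l)^{\oplus h}$.
By Artin's theorem \cite{A}, a formal solution of analytic equations agrees with a convergent one to any given order.
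So for any $m$ there is a flat deformation $\cG$ of $G$ on $\cX$ such that
$\cG_Q/t^{m+1}\cG_Q\cong L_Q/t^{m+1}L_Q$ for all $Q\in\Sigma$.

The modules $L_Q[1/t]$ are projective.
So we can choose $m$ beforehand such that multiplication by $t^m$ on $L_Q$ factors through a free module for each $Q\in\Sigma$.
Then $t^m$ kills $\Ext^1(L_Q,\cG_Q)$.
Let $o$ in this group be the obstruction to lifting $L_Q\to\cG_Q/t^{m+1}\cG_Q$ to $\cG_Q$.
The obstruction to lifting its reduction $L_Q\to\cG_Q/t\cG_Q$ is $t^mo=0$.
Hence there is a map $L_Q\to\cG_Q$ which is bijective modulo $t$.
It is bijective by flatness and Nakayama's lemma.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Non-commutative deformation of the divisorial sheaf}

\subsection{A criterion for versality}

Let $(R,\mathfrak n)$ be a finite dimensional local $k$-algebra, not necessarily commutative.
An {\em NC deformation} of $A$ over $R$ is a coherent sheaf $F$ with a flat left $R$-module structure
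and an isomorphism $k\otimes_RF\cong A$.
It is {\em versal} if every NC deformation over any $(R',\mathfrak n')$ is isomorphic to $R'\otimes_RF$ for some
homomorphism $R\to R'$, and the induced map $\mathfrak n/\mathfrak n^2\to\mathfrak n'/\mathfrak n'^2$ is unique.
The next lemma is formal, and we include a proof for completeness.

\begin{Lem}[\cite{NC} Corollary 4.11]\label{versal}
If $F$ is an iterated extension of $A$ with $\Hom(F,A)\cong k$ and $\Ext^1(F,A)=0$,
then $F$ is a versal NC deformation of $A$ over $R=\End(F)$.
\end{Lem}

\begin{proof}
The hypothesis says that $F$ is the projective cover of $A$ in the category of iterated extensions.
So $R$ is local, and $\Hom(F,-)$ is an equivalence of this category with that of finite right $R$-modules.
Its inverse is $-\otimes_RF$.
Hence $F$ is flat over $R$, and $k\otimes_RF\cong A$.

An NC deformation $G$ over $R'$ is an iterated extension of $\dim R'$ copies of $A$.
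So the bimodule $V=\Hom(F,G)$ has dimension $\dim R'$, and $V/\mathfrak n'V\cong\Hom(F,A)\cong k$.
Thus $V$ is free over $R'$ on any lift $\phi$ of the map $F\to A$.
The rule $\phi\alpha=\theta(\alpha)\phi$ defines $\theta:R\to R'$ with $G\cong V\otimes_RF\cong R'\otimes_RF$.
The bimodule $V$ determines $\theta$ up to conjugation by a unit, which acts trivially on $\mathfrak n'/\mathfrak n'^2$.
\end{proof}

\subsection{Extensions at the quotient singularity}

\begin{Lem}\label{step}
For $0<j<n$, there is an exact sequence
\[
0\to I_1\to S\oplus I_{j+1}\to I_j\to0
\]
such that the annihilator of its class $e_j\in\Ext^1_S(I_j,I_1)$ is the maximal ideal of $S$.
\end{Lem}

\begin{proof}
Let $\rho:I_j\to S/I_1$ be the surjection with kernel $I_{j+1}$ and $\rho(g_j)=1$.
Pull back the sequence $0\to I_1\to S\to S/I_1\to0$ by $\rho$.
The middle term is the fiber product of $S$ and $I_j$ over $S/I_1$.
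It maps onto $S$ with kernel $I_{j+1}$, so it is isomorphic to $S\oplus I_{j+1}$.

An element $c\in S$ kills $e_j$ if and only if $c\rho$ lifts to a map $I_j\to S$.
If $c\in I_1$, then $c\rho=0$.
If $c=w$, then multiplication by $w/g_j=u^{-j}v^{n-b_j}$ is a lift.
So the maximal ideal $I_1+wS$ kills $e_j$.
If $\rho$ itself had a lift $\ell$, then $\ell(g_j)$ would be a unit.
This contradicts $g_j\ell(u^n)=u^n\ell(g_j)$, because $v$ divides $g_j$.
\end{proof}

\begin{Thm}\label{F}
There is an iterated extension $F$ of $A$ which has rank $n$, is free at $P$, and satisfies
\[
\RHom(F,A)\cong\mathbb R\Gamma(X,\sHom(F,A))\cong k.
\]
It is pretilting and is a versal NC deformation of $A$.
\end{Thm}

\begin{proof}
We construct iterated extensions $F_j$ of $A$, for $1\le j\le n$, such that
\[
(F_j)_P\cong S^{\oplus(j-1)}\oplus I_j,\qquad \mathbb R\Gamma(X,\sHom(F_j,A))\cong k.
\]
We can take $F_1=A$, since $\sHom(A,A)=\cO_X$.

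Suppose that $F_j$ is given, with $j<n$.
Since $H^2(X,\sHom(F_j,A))=0$, the map
\[
\Ext^1(F_j,A)\to H^0(X,\sExt^1(F_j,A))\cong\Ext^1_S(I_j,I_1)
\]
is surjective.
Let $0\to A\to F_{j+1}\to F_j\to0$ be an extension whose class maps to $e_j$.
By Lemma \ref{step}, $F_{j+1}$ has the required stalk at $P$.
By the same lemma, the kernel of the connecting map $\cO_X=\sHom(A,A)\to\sExt^1(F_j,A)$ is the ideal sheaf
$\mathfrak m_P$ of $P$.
So we have an exact sequence
\[
0\to\sHom(F_j,A)\to\sHom(F_{j+1},A)\to\mathfrak m_P\to0.
\]
All cohomology groups of $\mathfrak m_P$ vanish, because $\mathbb R\Gamma(X,\cO_X)\cong k$.
This completes the induction.

The sheaf $F=F_n$ is free at $P$, since $I_n=u^nS$.
Therefore $\sExt^p(F,A)=0$ for $p>0$, and $\RHom(F,A)\cong k$.
The filtration of $F$ now gives $\Ext^p(F,F)=0$ for $p>0$, and Lemma \ref{versal} gives versality.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
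\section{Main theorem: construction of stable bundles}

The hypersurface in \eqref{equation} contains the planes $\{x=0,\ z=\lambda_i(t)\}$.
We regard their local rings
\[
M_i=\tilde T/(x,z-\lambda_i)=k\{y,t\}
\]
as $T$-modules.
The elements $1,y,\dots,y^{r-1}$ form a basis of $M_i$ over the subring $k\{w,t\}$ of $T$.
They define a surjection from $T^{\oplus r}$, whose kernel we call $L_i$:
\begin{equation}\label{Li}
0\to L_i\to T^{\oplus r}\xrightarrow{(1,y,\dots,y^{r-1})}M_i\to0.
\end{equation}

\begin{Lem}\label{model}
The module $L_i$ has no $t$-torsion, and $L_i/tL_i\cong I_1^{\oplus r}$.
\end{Lem}

\begin{proof}
Neither $T$ nor $M_i$ has $t$-torsion.
So $L_i$ has none, and \eqref{Li} stays exact modulo $t$.
The ring $S$ acts on $M_i/tM_i=k\{y\}$ by restriction to $u=0$, that is, through $S/I_1=k\{w\}$.
Hence the reduction of the surjection in \eqref{Li} is the projection $S^{\oplus r}\to(S/I_1)^{\oplus r}$.
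\end{proof}

No smaller number of copies of $I_1$ can be deformed.

\begin{Lem}\label{divisible}
Let $L$ be a finitely generated $T$-module without $t$-torsion such that $L/tL\cong I_1^{\oplus d}$.
Then $r$ divides $d$.
\end{Lem}

\begin{proof}
Lift the injection $u^n:S^{\oplus d}\to I_1^{\oplus d}$ to a map $T^{\oplus d}\to L$, and let $N$ be its cokernel.
Since the map is injective modulo $t$, the module $N$ has no $t$-torsion.
Moreover $N/tN\cong(I_1/I_n)^{\oplus d}$ is free of rank $d(n-1)$ over $k\{w\}$.
So $N$ is finite over $k\{w,t\}$ by the Weierstrass theorem, and it is free of the same rank.

Represent $N$ by a sheaf near $P$ whose direct image by $(w,t)$ is free on a small bidisk.
Let $N_Y$ be its restriction to a nearby fiber $Y$.
Then $w$ is injective on $N_Y$, and $N_Y/wN_Y$ has length $d(n-1)$.
The $\mathbf Z_r$-cover is \'etale over $Y$, so $w=y^r$ is locally the $r$-th power of a holomorphic function $y$ on $Y$.
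At each point, the length of $N_Y/y^rN_Y$ is $r$ times that of $N_Y/yN_Y$.
Thus $r$ divides $d(n-1)$.
Since $r$ divides $n$, it divides $d$.
\end{proof}

\begin{Thm}\label{stable}
There are MCM sheaves $\cE_1,\dots,\cE_s$ on $\cX$, flat over $\Delta$ and locally free or dual free outside $P$,
such that $\cE_i|_X\cong A^{\oplus r}$ and $(\cE_i)_P\cong L_i$.
The restrictions $E_i=\cE_i|_Y$ are stable vector bundles for all small $t\ne0$.
\end{Thm}

\begin{proof}
The sheaf $\sEnd(A^{\oplus r})\cong\cO_X^{\oplus r^2}$ has no $H^2$.
So the $\cE_i$ exist by Lemma \ref{model} and Proposition \ref{glue}.
The $E_i$ are vector bundles, and they are semistable by (S2).

Let $p_A$ be the Hilbert polynomial of $A$.
If $E_i$ is not stable, then it has a subsheaf with Hilbert polynomial $d\,p_A$ for some $0<d<r$.
Suppose that this happens, for a fixed $d$, for arbitrarily small $t\neq 0$.
The relative Quot scheme of such subsheaves is projective over $\Delta$,
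so it has a section after we adjoin a further root of $t$.
The new family still has the form \eqref{equation}.

The section gives a sheaf $\cG$, flat over the base, such that $\cG|_X$ is a subsheaf of $A^{\oplus r}$
with Hilbert polynomial $d\,p_A$.
Then $\cG|_X$ is a subobject of the semisimple object $A^{\oplus r}$ in the category of (S1).
Hence $\cG|_X\cong A^{\oplus d}$, and the stalk $\cG_P$ contradicts Lemma \ref{divisible}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main theorem: splitting and orthogonality}

The following lemma is the only additional step needed for $s>1$.

\begin{Lem}\label{distinct}
If $i\ne j$, then $\Hom(E_i,E_j)=0$ for all small $t\ne0$.
\end{Lem}

\begin{proof}
Let $B_i$ and $B'_i$ be the images in the germ $(\cX,P)$ of the planes $\{x=0,\ z=\lambda_i\}$ and $\{y=0,\ z=\lambda_i\}$.
By \eqref{equation}, we have $\mathrm{div}(z^r-\lambda_i^r)=B_i+B'_i$.
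Since $\lambda_i(t)\neq0$ for $t\neq 0$ and $(r,a)=1$, the first plane maps birationally onto $B_i$.
So $M_i=T^{\oplus r}/L_i$ is supported on $B_i$, and it has length $1$ at the generic point of $B_i$.

Suppose that the assertion fails.
The formation of $f_*\sHom(\cE_i,\cE_j)$ commutes with base change over a small punctured disk.
So there is a map $\phi:\cE_i\to\cE_j$ which is non-zero on every $Y$.
It is an isomorphism outside $X$, because $E_i$ and $E_j$ are stable with the same Hilbert polynomial.
By \eqref{Li}, the stalk $\phi_P$ is an $r\times r$ matrix over the fraction field of $T$, and
\[
\mathrm{div}(\det\phi_P)=B_j-B_i+cX
\]
for some integer $c$.
The function $g=t^{-c}(z^r-\lambda_i^r)\det\phi_P$ has divisor $B_j+B'_i$, so it lies in the normal ring $T$.

The ring $T/gT$ has depth $2$, and a local ring of depth at least $2$ has connected punctured spectrum
(\cite{Har} Proposition 2.1).
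But on $B_j\cap B'_i$ we have $x=y=0$ and $z^r=\lambda_j(t)^r=\lambda_i(t)^r$, which forces $t=z=0$.
So $B_j$ and $B'_i$ meet only at $P$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $F$ from Theorem \ref{F} and the $\cE_i$ from Theorem \ref{stable}.
Since $F$ is locally free or dual free everywhere, we have $H^2(X,\sEnd(F))=\Ext^2(F,F)=0$.
Proposition \ref{glue} with $L=T^{\oplus n}$ extends $F$ to a sheaf $\cF$
which is free at $P$ and locally free or dual free elsewhere.
Thus (1) and (3) hold.
We write $F_Y=\cF|_Y$.

Near each point, either $\cF$ is free, or $\cF$ and $\cE_i$ are both dual free.
So $\sHom(\cF,\cE_i)$ is flat over $\Delta$, and it restricts to $\sHom(F,A)^{\oplus r}$ on $X$
and to $\sHom(F_Y,E_i)$ on $Y$.
Theorem \ref{F} and semicontinuity give
\begin{equation}\label{count}
\RHom(F_Y,E_i)\cong k^{\oplus r}.
\end{equation}
Put $V_i=\Hom(F_Y,E_i)$, and consider the natural map
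\[
\epsilon:F_Y\to\bigoplus_{i=1}^sV_i^*\otimes E_i.
\]

By flatness and (S2), $F_Y$ is semistable with the same reduced Hilbert polynomial as the $E_i$.
So $\epsilon$ is a morphism in the category of (S1).
The $E_i$ are pairwise non-isomorphic simple objects of this category, by Theorem \ref{stable} and Lemma \ref{distinct}.
If $\epsilon$ were not surjective, then some non-zero map from its target to some $E_j$ would vanish on its image.
Such a map is given by a non-zero element $\phi\in V_j$, and its composite with $\epsilon$ is $\phi$ itself.
Hence $\epsilon$ is surjective.
Both sides are vector bundles of rank $r^2s$, so $\epsilon$ is an isomorphism.
This proves (4).

Substituting (4) in \eqref{count}, we get
\[
\bigoplus_{i=1}^s\RHom(E_i,E_j)^{\oplus r}\cong k^{\oplus r}
\]
for each $j$.
The identity of $E_j$ already accounts for the right hand side.
So $\RHom(E_j,E_j)\cong k$, and $\RHom(E_i,E_j)=0$ for $i\neq j$.
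This proves (2).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Example: two weighted projective planes}

The planes $\mathbf P(1,1,4)$ and $\mathbf P(1,4,25)$ have $\mathbf Q$-Gorenstein smoothings to $\mathbf P^2$ (\cite{HP}).
Each has a point $P$ of type $\frac14(1,1)$, for which $r=2$ and $s=a=1$.

Let $X=\mathbf P(1,1,4)$ and $A=\cO_X(-1)$.
The sheaves $F_1,\dots,F_4$ of \S 3 have stalks
\[
I_1,\qquad S\oplus I_2,\qquad S^{\oplus2}\oplus I_3,\qquad S^{\oplus4}
\]
at the vertex.
The module $L_1$ consists of the pairs $(\alpha,\beta)\in T^{\oplus2}$ such that $\alpha+y\beta$ vanishes
on the plane $\{x=0,\ z=\lambda_1\}$.
The bundle $E_1$ is exceptional of rank $2$ with $c_1=-1$, so it is $\Omega^1_{\mathbf P^2}(1)$.
Thus $F$ deforms to $\Omega^1_{\mathbf P^2}(1)^{\oplus2}$, as computed in \cite{K} \S 2.8.

The second plane explains the sign in condition (b).
Let $X=\mathbf P(1,4,25)$, so that $\omega_X=\cO_X(-30)$, and let $Q$ be the singular point other than $P$.
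Take $A=\cO_X(-D)=\cO_X(55)$.
Then $A\cong\cO_X(-1)$ near $P$, and $D-K_X$ is Cartier at $Q$.
An iterated extension of four copies of $A$ has determinant $220\equiv20$ in the local class group $\mathbf Z/25$ of $Q$.
A free sheaf of rank $4$ has determinant $0$, and a dual free one has determinant $-120\equiv5$.
So the conclusion of Theorem \ref{main} would be false with $D-K_X$ in place of $D+K_X$.

\begin{thebibliography}{99}

\bibitem{A}
M. Artin, {\em On the solutions of analytic equations}, Invent. Math. {\bf 5} (1968), 277--291.

\bibitem{BH}
W. Bruns and J. Herzog, {\em Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem{Cho}
Y. Cho, {\em Orthogonal exceptional collections from $\mathbb Q$-Gorenstein degeneration of surfaces}, arXiv:2005.09884.

\bibitem{H04}
P. Hacking, {\em Compact moduli of plane curves}, Duke Math. J. {\bf 124} (2004), 213--257.

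\bibitem{H}
P. Hacking, {\em Exceptional bundles associated to degenerations of surfaces}, Duke Math. J. {\bf 162} (2013), 1171--1202.

\bibitem{HP}
P. Hacking and Y. Prokhorov, {\em Smoothable del Pezzo surfaces with quotient singularities},
Compos. Math. {\bf 146} (2010), 169--192.

\bibitem{Har}
R. Hartshorne, {\em Complete intersections and connectedness}, Amer. J. Math. {\bf 84} (1962), 497--508.

\bibitem{HL}
D. Huybrechts and M. Lehn, {\em The geometry of moduli spaces of sheaves}, second edition, Cambridge University Press, 2010.

\bibitem{KKS}
J. Karmazyn, A. Kuznetsov and E. Shinder, {\em Derived categories of singular surfaces},
J. Eur. Math. Soc. {\bf 24} (2022), 461--526.

\bibitem{NC}
Y. Kawamata, {\em On multi-pointed non-commutative deformations and Calabi--Yau threefolds},
Compos. Math. {\bf 154} (2018), 1815--1842.

\bibitem{K}
Y. Kawamata, {\em Semi-orthogonal decomposition and smoothing}, arXiv:2112.14452.

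\bibitem{KSB}
J. Koll\'ar and N. I. Shepherd-Barron, {\em Threefolds and deformations of surface singularities},
Invent. Math. {\bf 91} (1988), 299--338.

\bibitem{LT}
Y. Lekili and J. Tevelev, {\em Deformations of Kalck--Karmazyn algebras via mirror symmetry}, arXiv:2412.09724.

\bibitem{M}
J.-M. Maranda, {\em On $\mathfrak P$-adic integral representations of finite groups}, Canad. J. Math. {\bf 5} (1953), 344--355.

\bibitem{TU}
J. Tevelev and G. Urz\'ua, {\em Categorical aspects of the Koll\'ar--Shepherd-Barron correspondence}, arXiv:2204.13225.

\end{thebibliography}

\end{document}
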